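\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\begin{center}
{\LARGE\bf Lagrangian spectral covers and the codimension of trianalytic tori in hyperk\"ahler manifolds}
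\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $T$ be an absolutely trianalytic torus in a hyperk\"ahler manifold $M$ of maximal holonomy, and let $b=b_2(M)\geq 9$. Soldatenkov and Verbitsky proved that $\dim T\geq 8s$, where $s=2^{\lfloor (b-9)/2\rfloor}$. We prove that the codimension of $T$ is at least $\frac13\binom{s+b-6}{b-6}$. For $b=21$ this raises the lower bound on $\dim M$ from about $500$ to more than $10^{15}$. The estimate extends to tori which are trianalytic for a generic hyperk\"ahler structure with K\"ahler classes in a given $b$-dimensional rational subspace of $H^2(M)$.

We show that the normal bundle of $T$ gives rise to a non-linear Lagrangian subvariety in a product of two simple abelian varieties. The class of this subvariety is invariant under an action of $\so(3,b-3)$, and this forces its degree to be large.
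\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Trianalytic tori in hyperk\"ahler manifolds}

Throughout the paper, $(M,I,J,K)$ is a compact hyperk\"ahler manifold of {\bf maximal holonomy}: it is simply connected and $h^{2,0}(M)=1$. Dimensions of varieties are complex. Each unit imaginary quaternion gives an {\bf induced complex structure} on $M$.

\begin{definition}
A {\bf trianalytic torus} in $M$ is an isometric immersion $\phi\colon T\to M$ of a flat hyperk\"ahler torus of positive dimension, commuting with $I,J,K$. It is {\bf absolutely trianalytic} if $\phi(T)$ is complex analytic for the induced complex structures of every hyperk\"ahler structure containing $I$.
\end{definition}

Trianalytic tori do exist. For instance, Namikawa \cite{Na} found a symplectic automorphism of a hyperk\"ahler fourfold whose fixed locus is an abelian surface. The absolutely trianalytic ones are those which persist on a very general deformation of $M$, and no example is known. The basic restriction on them comes from the theory of $k$-symplectic structures.

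\begin{theorem}[{Soldatenkov--Verbitsky, \cite[Theorem 1.19]{SV}}]\label{thm:SV}
An absolutely trianalytic torus satisfies $\dim T\geq 2^{\lfloor (b_2(M)-1)/2\rfloor-1}$.
\end{theorem}

The reason is that $H^1(T)$ is a Clifford module. Verbitsky \cite{V3} extended the argument to symplectic tori in projective families. Tori carrying such Clifford actions exist for every value of $b_2$, by the Kuga--Satake construction \cite{KSV}.

Absolutely trianalytic tori have been excluded for Hilbert schemes of K3 surfaces \cite{V2}, for generalized Kummer varieties \cite{Ku}, and for the two O'Grady manifolds \cite{SV}. Recently Fu, Wang and Zheng \cite{FWZ} proved that $b_2(M)\leq 23$ when $\dim M\geq 20$, with equality only for deformations of Hilbert schemes. Together with Theorem \ref{thm:SV} and \cite{V2}, this settles the case $b_2(M)\geq23$. For $b_2(M)\leq 22$, Theorem \ref{thm:SV} cannot exclude a torus once $\dim M>512$, and we know of no earlier general bound on its codimension.

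\subsection{Generic hyperk\"ahler structures}

Let $q$ be the Bogomolov--Beauville--Fujiki form on $H^2(M)$. It has signature $(3,b_2(M)-3)$, where we list the positive part first. The classes of $\omega_I,\omega_J,\omega_K$ span a positive 3-plane $P\subset H^2(M,\R)$.

\begin{definition}
The hyperk\"ahler structure is {\bf generic of rank $b$} if there is a $b$-dimensional subspace $\Lambda\subset H^2(M,\Q)$ such that $P\subset\Lambda_\R$, and $P$ lies on no proper subvariety of $\operatorname{Gr}(3,\Lambda)$ defined over $\Q$.
\end{definition}

The form $q|_\Lambda$ then has signature $(3,b-3)$. By the local Torelli theorem and the Calabi--Yau theorem, the planes $P$ fill an open subset of the Grassmannian of $H^2(M,\R)$. Hence generic structures of every rank $3\leq b\leq b_2(M)$ exist in each deformation class.

\begin{remark}\label{rem:abs}
An absolutely trianalytic torus is trianalytic for a generic structure of rank $b_2(M)$. Indeed, such a structure is reached by repeatedly changing the K\"ahler class and passing to an induced complex structure, and $\phi(T)$ remains absolutely trianalytic in the process \cite[Section 1.1]{SV}. At each step $\phi$ induces a hyperk\"ahler metric on $T$, and a Ricci-flat metric on a torus is flat.
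\end{remark}

\subsection{Main results: the codimension of a trianalytic torus}

Put
\[
C(b,s)=\frac13\left[\binom{s+b-6}{b-6}+\binom{s+b-7}{b-6}\right].
\]

\begin{theorem}\label{thm:main}
Let $\phi\colon T\to M$ be a trianalytic torus for a generic hyperk\"ahler structure of rank $b\geq 9$. Let $T_0\subset T$ be a minimal non-zero hyperk\"ahler subtorus. Then $\dim T_0=8s$, where $s$ is a multiple of $2^{\lfloor(b-9)/2\rfloor}$, and
\[
\dim M-\dim T\;\geq\; C(b,s).
\]
\end{theorem}

The proof is in Subsection \ref{sub:proof}. The statement about $\dim T_0$ is the Clifford bound of \cite{SV}. The new part is the inequality. By Remark \ref{rem:abs}, we obtain the following strengthening of Theorem \ref{thm:SV}.

\begin{corollary}\label{cor:main}
If $b=b_2(M)\geq 9$, every absolutely trianalytic torus in $M$ has codimension at least $C\bigl(b,2^{\lfloor(b-9)/2\rfloor}\bigr)$. \qed
\end{corollary}

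The two lower bounds compare as follows.
\[
\begin{array}{l|ccccc}
b&13&15&17&19&21\\ \hline
\dim T\ \text{(Theorem \ref{thm:SV})}&32&64&128&256&512\\
\operatorname{codim}T\ \text{(Corollary \ref{cor:main})}&150&11917&6\cdot10^{6}&4\cdot 10^{10}&3\cdot10^{15}
\end{array}
\]
Since Theorem \ref{thm:main} allows $b<b_2(M)$, it also restricts trianalytic tori in deformations of Hilbert schemes, where $b$ can take any value up to $23$.

The proof studies the normal bundle of $T$. For a suitable induced complex structure, $T_0$ is a non-algebraic torus fibered over an abelian variety $A$. The fiberwise Fourier--Mukai transform of the normal bundle is supported on Lagrangian subvarieties of a product $A\times B$, whose total degree over $A$ is the codimension of $T$. A curvature argument shows that one of them is not a translated subtorus. The main step, Theorem \ref{thm:degree}, says that any such Lagrangian subvariety has degree at least $C(b,s)$.

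Spectral covers of bundles on torus fibrations, including twisted ones, are standard \cite{FMW,DP}. That a hyperholomorphic bundle should have a Lagrangian transform is a familiar prediction of mirror symmetry \cite{KW}. Bounding the degree of a map by traces of holomorphic forms is also a classical method, see \cite{AP}. We combine it with generic vanishing \cite{GL} and with a symmetry of the class of the spectral cover.

\section{Clifford representations and Lagrangian subvarieties}

This section does not involve $M$.

\subsection{The symplectic abelian variety of a Clifford module}\label{sub:setup}

Let $(\Lambda,q)$ be a rational quadratic space of signature $(3,b-3)$, with $b\geq9$. In the Clifford algebra $\Cl(\Lambda)$ we have $x^2=q(x,x)$. The commutators $[x,y]$ of vectors span the Lie algebra $\g=\so(\Lambda)$, which generates the even part $\Cl^0(\Lambda)$. For isotropic $x,x'\in\Lambda_\C$ with $q(x,x')\neq0$, put
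\[
h(x,x')=\frac{[x,x']}{2q(x,x')}\in\g_\C .
\]
This element has square $1$, and $[h(x,x'),x]=2x$.

Let $V$ be an irreducible $\Cl^0(\Lambda)$-module over $\Q$. Its dimension is divisible by $2^{\lfloor(b-1)/2\rfloor}$. Thus
\[
\dim V=4m,\qquad m=4s,\qquad 2^{\lfloor(b-9)/2\rfloor}\mid s .
\]
By Meyer's theorem there are isotropic $\ell,\ell'\in\Lambda$ with $q(\ell,\ell')\neq0$. Their orthogonal complement $\Lambda_0$ has signature $(2,b-4)$. Put $h_1=h(\ell,\ell')$ and $\g_0=\so(\Lambda_0)$. Then
\begin{equation}\label{eq:grading}
\g=\ell'\Lambda_0\oplus(\g_0\oplus\Q h_1)\oplus\ell\Lambda_0,\qquad V=V^+\oplus V^-,
\end{equation}
where $h_1=\pm1$ on $V^\pm$. Elements of $\ell\Lambda_0$ kill $V^+$ and map $V^-$ to $V^+$. The $\g$-module generated by a $\g_0$-submodule $U\subset V^\pm$ meets $V^\pm$ in $U$. Therefore $V^+$ and $V^-$ are irreducible $\g_0$-modules.

Fix an isotropic $\sigma_0\in\Lambda_{0,\C}$ with $q(\sigma_0,\bar\sigma_0)>0$, and put $h_2=h(\sigma_0,\bar\sigma_0)$. We assume that
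\begin{equation}\label{eq:generic}
h_2\notin U_\C\quad\text{for every proper rational subspace } U\subset\g_0 .
\end{equation}
Declaring that $h_2$ acts as $p-p'$ on vectors of type $(p,p')$ defines a Hodge structure of weight 2 on $\Lambda_0$, and Hodge structures of weight 1 on $V^\pm$ and their duals. They are polarizable \cite{KS}. By \eqref{eq:generic}, their Hodge groups have Lie algebra $\g_0$. In particular, all of them are simple.

Choose abelian varieties $A$ and $B$ with
\[
H^1(A,\Q)=V^+,\qquad H^1(B,\Q)=(V^-)^*,
\]
and put $X=A\times B$. Both factors are simple of dimension $m$.

Finally, fix a non-zero isotropic $u\in\Lambda_{0,\C}$ orthogonal to $\sigma_0,\bar\sigma_0$, and put $h_3=h(u,\bar u)$. The involutions $h_1,h_2,h_3$ commute. We denote their joint eigenspaces in $V_\C$ by $V_{\pm\pm\pm}$. Since $b>6$, the group $\Spin(\Lambda_\C)$ contains elements changing the sign of any one $h_i$ and fixing the other two. Hence all eight eigenspaces have dimension $m/2$. Complex conjugation changes the last two signs.

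For $\kappa\in\Lambda_0$, regard the map $\ell\kappa\colon V^-\to V^+$ as a class
\[
\hat\kappa\in V^+\otimes(V^-)^*\subset H^2(X,\Q).
\]
The map $\kappa\mapsto\hat\kappa$ is $\g_0$-equivariant, so it is a morphism of Hodge structures. The operator $\ell\sigma_0$ has rank $m$. Therefore $\hat\sigma_0\in H^{1,0}(A)\otimes H^{1,0}(B)$ is a holomorphic symplectic form on $X$.

\begin{definition}
A {\bf Lagrangian subvariety} is an irreducible subvariety $\Sigma\subset X$ of dimension $m$ such that $\hat\sigma_0$ vanishes on its smooth part. It is {\bf linear} if it is a translate of an abelian subvariety.
\end{definition}

Let $v_1,\dots,v_{2m}$ be a basis of $V^-$, let $w_i\in H^1(B,\Q)$ be the dual basis, and put $\wp=\sum w_i\wedge v_i$. The {\bf Fourier transform}
\[
\Phi\colon \ext^\bullet V\longrightarrow H^\bullet(X,\Q)
\]
sends $\psi$ to the coefficient of $v_1\wedge\dots\wedge v_{2m}$ in $\psi\wedge e^\wp$. It is a $\g_0$-equivariant isomorphism, and it maps $\ker h_1$ onto $H^{2m}(X,\Q)$. For $v\in V^+$ and $w\in(V^-)^*$ one has
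\begin{equation}\label{eq:fourier}
\Phi(v\wedge\psi)=v\wedge\Phi(\psi),\qquad \Phi(\iota_w\psi)=w\wedge\Phi(\psi).
\end{equation}

\begin{lemma}\label{lem:invariant}
For a Lagrangian subvariety $\Sigma$, the class $\Phi^{-1}[\Sigma]$ is $\g$-invariant.
\end{lemma}

\begin{proof}
It is killed by $h_1$ because $[\Sigma]$ has degree $2m$, and by $\g_0$ because $[\Sigma]$ is a Hodge class. Let $Y$ be a resolution of $\Sigma$. The morphism $\Lambda_0\to H^2(Y,\Q)$ kills $\sigma_0$, so it is zero by simplicity. Hence $\hat\kappa\wedge[\Sigma]=0$ for all $\kappa\in\Lambda_0$. By \eqref{eq:fourier}, multiplication by $\hat\kappa$ corresponds to the action of $\ell\kappa$ on $\ext^\bullet V$. Thus $\Phi^{-1}[\Sigma]$ is killed by a parabolic subalgebra of $\g$. It is a highest weight vector of weight zero, and so it is invariant.
\end{proof}

\subsection{Holomorphic forms on a Lagrangian subvariety}

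In the rest of this section, $\Sigma$ is a non-linear Lagrangian subvariety, $Y$ is a projective resolution of $\Sigma$, and $f\colon Y\to A$ is the projection.

\begin{lemma}\label{lem:transverse}
Let $W\subset\operatorname{Lie}X$ be a Lagrangian subspace. Then $T_y\Sigma\cap W=0$ for general $y\in\Sigma$. In particular, $f$ is surjective and generically finite.
\end{lemma}

\begin{proof}
Near a smooth point of $\Sigma$, choose linear Darboux coordinates $(x,p)$ with $W=\{p=0\}$ and with $\{x=0\}$ transverse to $\Sigma$. Then $\Sigma=\{p=dS(x)\}$ for a holomorphic function $S$, and $T\Sigma\cap W$ is the kernel of the Hessian $S''$.

Suppose that this kernel has constant positive rank on an open set. Let $v,w$ be vector fields in the kernel, and let $z$ be a constant vector field. Differentiating $S''(v,w)=0$ along $z$ gives $S'''(z,v,w)=0$. Differentiating $S''(w,z)=0$ along $v$ then gives $S''(\partial_vw,z)=0$. So the fibers of $dS$ are totally geodesic, and $\Sigma$ contains an open piece of a translated one-parameter subgroup. Its Zariski closure is a translate of a non-zero abelian subvariety, which has dimension at least $m$ because $A$ and $B$ are simple. Then $\Sigma$ is linear, a contradiction.

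For the last assertion, take $W=\operatorname{Lie}B$.
\end{proof}

\begin{lemma}\label{lem:exact}
For every non-zero $\xi\in H^{1,0}(A)$, the complex $(H^{\bullet,0}(Y),\,f^*\xi\wedge)$ is exact in degrees less than $m$.
\end{lemma}

\begin{proof}
We use two results of Green and Lazarsfeld \cite[Theorem 0.1 and Section 3]{GL}.
\begin{enumerate}
\item For small $\eta\in H^1(Y,\mathcal O_Y)$, the cohomology of the line bundle $\exp\eta$ is isomorphic to that of the complex $(H^\bullet(Y,\mathcal O_Y),\eta\wedge)$.
\item Every irreducible component of $\{L\in\Pic^0Y\mid H^i(Y,L)\neq0\}$ lies in a translate of $g^*\Pic^0Y'$, for some surjection $g\colon Y\to Y'$ with $\dim Y'\leq i$.
\end{enumerate}
Suppose that exactness fails in degree $i<m$. By complex conjugation and (1), the locus in (2) contains $\exp(tf^*\bar\xi)$ for small $t\ne0$. As $A$ is simple, it contains all of $f^*\Pic^0A$. By (2), $f$ contracts the general fibers of a map $g$ with $\dim Y'<m$. This contradicts Lemma \ref{lem:transverse}.
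\end{proof}

The next statement is a variant of the de Rham division lemma. It is close to the use of the BGG correspondence in \cite{LP}.

\begin{lemma}\label{lem:division}
Let $F$ be a complex vector space of dimension $e\geq1$, and let $\Xi$ span $\ext^eF$. Let $H$ be a finite-dimensional graded $\ext^\bullet F$-module such that $(H,\xi)$ is exact in degrees less than $m$ for every non-zero $\xi\in F$. If $\theta\in H^j$, $j+e\leq m$ and $\Xi\theta=0$, then $\theta\in F\cdot H^{j-1}$.
\end{lemma}

\begin{proof}
We use induction on $e$, for all $m$ at once. The case $e=1$ is the hypothesis. Let $\xi,\eta\in F$ be independent. We claim that $(H/\xi H,\eta)$ is exact in every degree $i<m-1$.

Its cohomology is $Z/Z_0$, where
\[
Z=\{\alpha\in H^i\mid \eta\alpha\in\xi H^i\},\qquad Z_0=\xi H^{i-1}+\eta H^{i-1}.
\]
For $\alpha\in Z$, write $\eta\alpha=\xi\alpha'$. This determines $\alpha'$ modulo $\xi H^{i-1}$. Since $\xi\eta\alpha'=0$ and $i+1<m$, we have $\alpha'\in Z$. If $\alpha\in Z_0$, then $\alpha'\in Z_0$. So $\alpha\mapsto\alpha'$ is an endomorphism of $Z/Z_0$.

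If $Z/Z_0\neq0$, take an eigenvector: $\alpha\notin Z_0$ and $\alpha'=\lambda\alpha+\xi\beta+\eta\gamma$. Then $(\eta-\lambda\xi)(\alpha+\xi\gamma)=0$. Exactness for $\eta-\lambda\xi$ gives $\alpha\in Z_0$, a contradiction. This proves the claim.

Now write $\Xi=\xi\wedge\Xi'$. The element $\Xi'\theta$ has degree less than $m$ and is killed by $\xi$, so it vanishes in $H/\xi H$. Apply the induction hypothesis to $H/\xi H$, $F/\C\xi$ and $m-1$.
\end{proof}

Let $E=H^{1,0}(X)$, and let $E=E_+\oplus E_-$ be its decomposition into eigenspaces of $h_3$. Then
\begin{equation}\label{eq:Eplus}
E_+=V_{+++}\oplus(V_{---})^*,\qquad \overline{E_+}=V_{+--}\oplus(V_{-++})^*,
\end{equation}
and $\dim E_+=m=4s$. We write $\nu_{\pm\pm\pm}$ for a generator of $\ext^{2s}V_{\pm\pm\pm}$.

\begin{proposition}\label{prop:nonzero}
For every non-zero $\theta\in\ext^{2s}E_+$, the holomorphic $m$-form $\theta\wedge\nu_{++-}$ has non-zero pullback to $Y$.
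\end{proposition}

\begin{proof}
Since $h_3\hat\sigma_0=0$, we have $\hat\sigma_0\in E_+\wedge E_-$, and the annihilator of $E_+$ is Lagrangian. By Lemma \ref{lem:transverse}, a basis of $E_+$ is a coframe at a general point of $Y$. Hence $\theta|_Y\neq0$.

Suppose that $\theta\wedge\nu_{++-}$ vanishes on $Y$. Lemmas \ref{lem:exact} and \ref{lem:division}, applied to $F=V_{++-}\subset H^{1,0}(A)$, give
\begin{equation}\label{eq:divisible}
\theta|_Y\in V_{++-}\cdot H^{2s-1}(Y,\C).
\end{equation}
We show that this is incompatible with the weights of $h_3$.

The Hodge group of $H^\bullet(Y,\Q)\oplus H^1(X,\Q)$ is reductive and surjects onto that of $X$. So its Lie algebra is a sum of ideals $\g_0\oplus\mathfrak h$. In this way $\g_0$ acts on $H^\bullet(Y,\Q)$ by derivations, compatibly with pullback from $X$. The operator acting as $p-p'$ on $H^{p,p'}(Y)$ equals $h_2+h'$ with $h'\in\mathfrak h_\C$.

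Both $h_3$ and $-h_3$ are conjugate to $h_2$ under $\Spin(\Lambda_{0,\C})$. Hence the commuting operators $h'+h_3$ and $h'-h_3$ have eigenvalues in $[-i,i]$ on $H^i(Y,\C)$, and so does $h_3$. It follows that the eigenvalues of $h_3$ on the right side of \eqref{eq:divisible} are at most $2s-2$. But $\theta|_Y$ is an eigenvector with eigenvalue $2s$.
\end{proof}

\subsection{The degree of a Lagrangian subvariety}

Let $\bar\Omega=\nu_{+-+}\wedge\nu_{+--}$; this class spans $H^{0,m}(A)$. Consider the subspace
\[
\mathcal K=\{\theta\in\ext^{2s}E\mid \theta\wedge\bar\Omega\wedge[\Sigma]=0\}.
\]
We estimate its codimension from above and from below.

\begin{lemma}\label{lem:upper}
One has $\operatorname{codim}\mathcal K\leq\binom{4s}{2s}\deg f$.
\end{lemma}

\begin{proof}
Choose $a\in A$ over a neighbourhood of which $f$ is \'etale. Vanishing of $\theta|_Y$ at all points of $f^{-1}(a)$ imposes at most $\binom{4s}{2s}\deg f$ linear conditions on $\theta\in\ext^{2s}E$. Suppose that they hold, and let $\theta'\in\ext^{2s}E$. The trace $f_*(\theta\wedge\theta')$ is a holomorphic $m$-form on $A$ vanishing at $a$, so it is zero. Therefore $\int_Y\theta\wedge\theta'\wedge\bar\Omega=0$ for all $\theta'\in H^{2s,0}(X)$. By Poincar\'e duality and Hodge type, $\theta\in\mathcal K$.
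\end{proof}

The next step uses the invariance of $\Phi^{-1}[\Sigma]$ under all of $\g$. It exchanges the rational isotropic vector $\ell$ with the complex isotropic vector $u$.

\begin{proposition}\label{prop:swap}
One has $\mathcal K\cap\ext^{2s}E_+=0$.
\end{proposition}

\begin{proof}
Let $V\oplus V^*$ act on $\ext^\bullet V$ by exterior products and contractions. This action is $\Spin(\Lambda)$-equivariant. Put $\psi=\Phi^{-1}[\Sigma]$, and let $\theta\in\ext^{2s}E_+$ be non-zero. By Proposition \ref{prop:nonzero},
\[
\int_Y\bar\theta\wedge\theta\wedge\nu_{++-}\wedge\nu_{+-+}\neq0,
\]
since up to a non-zero constant this is the squared norm of a non-zero holomorphic $m$-form. By \eqref{eq:fourier}, this means that $\bar\theta\,\theta\,\nu_{++-}\,\nu_{+-+}\,\psi$ is a non-zero element of $\ext^{2m}V^+_\C$.

It remains non-zero after exterior multiplication by $\nu_{--+}\in\ext^{2s}V^-_\C$. By \eqref{eq:Eplus}, the operators $\theta$ and $\bar\theta$ involve no contractions with $(V_{--+})^*$, so they commute with this multiplication. Discarding the factors $\bar\theta$ and $\nu_{++-}$, we get
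\begin{equation}\label{eq:before}
\theta\,\nu_{+-+}\,\nu_{--+}\,\psi\neq0\qquad\text{for all non-zero }\theta\in\ext^{2s}E_+.
\end{equation}

There is an isometry of $\Lambda_\C$ which exchanges $\C\ell$ with $\C u$, exchanges $\C\ell'$ with $\C\bar u$, and fixes the orthogonal complement of these four lines. It has determinant $1$. A lift to $\Spin(\Lambda_\C)$ exchanges $h_1$ with $h_3$ and fixes $h_2$. It therefore preserves $E_+$ and $V_{+-+}$, and maps $V_{--+}$ to $V_{+--}$. It fixes $\psi$ by Lemma \ref{lem:invariant}.

Applying it to \eqref{eq:before} gives $\theta\,\nu_{+-+}\,\nu_{+--}\,\psi\neq0$ for all non-zero $\theta\in\ext^{2s}E_+$. By \eqref{eq:fourier}, this says that $\theta\wedge\bar\Omega\wedge[\Sigma]\neq0$.
\end{proof}

\begin{theorem}\label{thm:degree}
A non-linear Lagrangian subvariety $\Sigma\subset A\times B$ has degree at least $C(b,s)$ over $A$.
\end{theorem}

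\begin{proof}
By Lemma \ref{lem:upper}, it suffices to show that $\operatorname{codim}\mathcal K\geq\binom{4s}{2s}C(b,s)$.

Put $d=b-6\geq3$. The Lie algebra $\so(d+2,\C)$ of the orthogonal complement of $\sigma_0,\bar\sigma_0$ in $\Lambda_{0,\C}$ preserves $E$, and it kills $\bar\Omega$ and $[\Sigma]$. So $\ext^{2s}E/\mathcal K$ is an $\so(d+2,\C)$-module. By Proposition \ref{prop:swap}, the top eigenspace of $h_3$ on it is $\ext^{2s}E_+$.

Decompose this eigenspace under the subalgebra $\so(d,\C)$ fixing $u,\bar u$:
\[
\ext^{2s}E_+=\bigoplus U_\mu ,
\]
where $U_\mu$ is irreducible of highest weight $\mu$, and repetitions are allowed. The highest weight vectors of the $U_\mu$ are also highest weight vectors for $\so(d+2,\C)$. Therefore
\begin{equation}\label{eq:sum}
\operatorname{codim}\mathcal K\geq\sum\dim W_{(s,\mu)},
\end{equation}
where $W_{(s,\mu)}$ is the irreducible $\so(d+2,\C)$-module of highest weight $(s,\mu)$.

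The module $W_{(s,0)}$ consists of the harmonic polynomials of degree $s$ in $d+2$ variables, and has dimension $3C(b,s)$. Put $\rho_i=d/2-i$. The Weyl dimension formula gives
\[
\frac{\dim W_{(s,\mu)}}{\dim U_\mu}=3C(b,s)\prod_{i=1}^{\lfloor d/2\rfloor}\left(1-\frac{\mu_i(\mu_i+2\rho_i)}{(s+d/2)^2-\rho_i^2}\right).
\]
Each fraction lies in $[0,1]$, and each denominator is at least $(s+1)(s+d-1)$. The sum of the numerators is the Casimir eigenvalue $c(\mu)$ of $U_\mu$. Hence
\begin{equation}\label{eq:weyl}
\frac{\dim W_{(s,\mu)}}{\dim U_\mu}\geq 3C(b,s)\left(1-\frac{c(\mu)}{(s+1)(s+d-1)}\right).
\end{equation}

We now compute the average of $c(\mu)$. The space $E_+$ is a sum of spinor or half-spinor modules of $\so(d,\C)$, so the Casimir acts on it as $d(d-1)/8$. A traceless operator $z$ on $\C^m$ satisfies
\[
\tr_{\ext^j\C^m}(z^2)=\binom{m-2}{j-1}\tr_{\C^m}(z^2),
\]
where $z$ acts on the exterior power as a derivation. Taking $m=4s$ and $j=2s$, we find
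\[
\binom{4s}{2s}^{-1}\sum c(\mu)\dim U_\mu=\frac{4s^2}{4s-1}\cdot\frac{d(d-1)}8\leq(s+1)\frac{d(d-1)}8 .
\]
Combined with \eqref{eq:sum} and \eqref{eq:weyl}, this gives
\[
\operatorname{codim}\mathcal K\geq\binom{4s}{2s}\cdot3C(b,s)\left(1-\frac{d(d-1)}{8(s+d-1)}\right).
\]

The last bracket is at least $1/3$ exactly when $(3d-16)(d-1)\leq16s$. This is clear for $d\leq5$. Recall that $s\geq2^{\lfloor(d-3)/2\rfloor}$. For $d=6,\dots,10$ the left side equals $10,30,56,88,126$, while the right side is at least $32,64,64,128,128$. For $d\geq9$, replacing $d$ by $d+2$ at most doubles the left side and doubles the lower bound for $s$. So the inequality holds for all $d$.
\end{proof}

\section{Applications to hyperk\"ahler geometry}

\subsection{Curvature along a trianalytic torus}

We identify cohomology classes on a flat torus $T$ with alternating forms on $H_1(T,\R)$. The following proposition needs no genericity assumption.

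\begin{proposition}\label{prop:curvature}
Let $\phi\colon T\to M$ be a trianalytic torus, and let $D\subset H_1(T,\R)$ be a quaternionic line. Then $\phi^*\ch_2(M)$ is non-zero on $D$.
\end{proposition}

\begin{proof}
Trianalytic submanifolds are totally geodesic \cite{V1}. So an orthonormal basis $e_1,\dots,e_4$ of $D$ gives parallel sections of $\phi^*TM$. The curvature $R$ of $M$ has type $(1,1)$ for all induced complex structures, so it is anti-self-dual on $D$. By Chern--Weil theory, the value of $\phi^*\ch_2(M)$ on $D$ is a non-zero multiple of $\int_T\sum|R(e_i,e_j)|^2$.

Suppose that this value is zero. Then the operators $\partial_i=\nabla_{e_i}$ commute on the pullback to $T$ of any tensor bundle of $M$. Call a section {\bf constant} if it is killed by all $\partial_i$. Integrating by parts on $T$, we see that a section killed by $\Delta=\sum\partial_i^2$ is constant. We shall prove that all tensors $\nabla^kR$ are constant.

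{\bf Step 1: two identities.} Write locally $TM\otimes\C=\mathsf H\otimes\mathsf E$, where the quaternions act on the rank 2 factor $\mathsf H$. The tensor $R$ is symmetric in its four $\mathsf E$-indices \cite{Sa}. By the second Bianchi identity, $\nabla R$ is symmetric in its five $\mathsf E$-indices. For $L\in\{1,I,J,K\}$, the tensor $\sum e_i\otimes Le_i$ is skew in its two $\mathsf E$-indices. The symmetries of $R$ and $\nabla R$ pass to their covariant derivatives. Hence, for $\mathbf x=(x_1,\dots,x_k)$,
\begin{equation}\label{eq:traces}
\sum_i\nabla^kR(\mathbf x;e_i,y)Le_i=0,\qquad \sum_i\nabla^{k+1}R(\mathbf x,e_i;Le_i,y)=0 .
\end{equation}
Applying the Ricci identity $k$ times gives
\begin{equation}\label{eq:ricci}
\nabla^{k+1}R(v,\mathbf x)=\nabla^{k+1}R(\mathbf x,v)+Q_k(v,\mathbf x).
\end{equation}
Here $Q_0=0$. Each term of $Q_k$ is a tensor $\nabla^cR$ with an endomorphism $\nabla^aR(\dots;v,x_p)$ inserted into one of its slots, where $a+c=k-1$.

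{\bf Step 2: components with an argument in $D$.} For $v\in D$ put $G_k(v)=\nabla^kR(\dots;v,\cdot)$. We show by induction on $k$ that $G_k(v)$ is constant.

Compute $\sum_i\partial_iG_k(Le_i)$ using \eqref{eq:ricci}. The first term on the right contributes zero, by the second identity in \eqref{eq:traces}. The terms of $Q_k$ in which the endomorphism acts on $Le_i$ contribute zero, by the first identity. The remaining terms are contractions of $G_a(e_i)\otimes G_c(Le_i)$ with $a,c<k$, so they are constant. Thus $\sum_i\partial_iG_k(Le_i)$ is constant for each $L$.

For $\xi,v\in D$ one has $\sum_L\langle L\xi,v\rangle L\xi=|\xi|^2v$. Since the $\partial_i$ commute, this gives
\[
\Delta G_k(v)=\sum_{L,j}\langle Le_j,v\rangle\,\partial_j\sum_i\partial_iG_k(Le_i)=0 .
\]
So $G_k(v)$ is constant.

{\bf Step 3: all components.} Assume that $\nabla^cR$ is constant for $c<k$. Then $Q_k(e_i,\cdot)$ is constant. By the second Bianchi identity,
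\[
\nabla^{k+1}R(\mathbf x,e_i;y,z)=\nabla^{k+1}R(\mathbf x,y;e_i,z)-\nabla^{k+1}R(\mathbf x,z;e_i,y),
\]
and this tensor is constant by Step 2. So $\partial_i\nabla^kR$ is constant by \eqref{eq:ricci}. Then $\Delta\nabla^kR=0$, and $\nabla^kR$ is constant.

We have found a non-zero tangent vector $e_1$ to $M$ with $\nabla_{e_1}(\nabla^kR)=0$ for all $k\geq0$. On a simply connected real analytic Riemannian manifold, such a vector is the value of a global Killing field (Nomizu \cite{No}). A Ricci-flat metric is real analytic, and a Killing field on a compact Ricci-flat manifold is parallel. This contradicts $b_1(M)=0$.
\end{proof}

\subsection{Spectral covers}\label{sub:spectral}

From now on the hyperk\"ahler structure is generic of rank $b\geq9$, with $P\subset\Lambda_\R$. Let $\phi\colon T_0\to M$ be a trianalytic torus without proper non-zero hyperk\"ahler subtori. Put $V=H^1(T_0,\Q)$ and $\dim T_0=2m$. The next lemma restates the Clifford action of \cite{SV} in the form we need.

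\begin{lemma}\label{lem:clifford}
The space $V$ is an irreducible $\Cl^0(\Lambda)$-module. If $\sigma\in P_\C$ is the class of the holomorphic symplectic form of an induced complex structure, then $h(\sigma,\bar\sigma)$ acts as $1$ on $H^{1,0}(T_0)$ and as $-1$ on $H^{0,1}(T_0)$.
\end{lemma}

\begin{proof}
The identity
\[
q(\beta,\beta)^m\int_{T_0}\phi^*\alpha^{2m}=q(\alpha,\alpha)^m\int_{T_0}\phi^*\beta^{2m}
\]
holds for $\alpha,\beta\in P$. By genericity it holds on $\Lambda$. So $\int_{T_0}\phi^*\alpha^{2m}$ is a non-zero constant multiple of $q(\alpha,\alpha)^m$. Therefore $\phi^*$ is injective on $\Lambda$, and its image is a $b$-symplectic structure \cite[Lemma 2.9]{SV}.

View elements of $\Lambda$ as maps $V^*\to V$, and fix a non-isotropic $e\in\Lambda$. By the proof of \cite[Proposition 2.11]{SV}, one has $(e^{-1}\beta)^2=-q(\beta,\beta)/q(e,e)$ for $\beta\perp e$. For $\alpha=te+\beta$ put
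\[
\check\alpha=q(e,e)\,e^{-1}(te-\beta)e^{-1}\colon V\to V^*.
\]
Then $\alpha\check\alpha$ and $\check\alpha\alpha$ both equal $q(\alpha,\alpha)$. So $V^*\oplus V$ is a graded $\Cl(\Lambda)$-module, and $V$ is a $\Cl^0(\Lambda)$-module.

After division by $2q(\sigma,\bar\sigma)$, the elements $\sigma\bar\sigma$ and $\bar\sigma\sigma$ are complementary idempotents. Their images in $V_\C$ lie in $H^{1,0}$ and $H^{0,1}$ respectively. This proves the second assertion. Consequently a submodule of $V$ is stable under the quaternions, and its annihilator defines a hyperk\"ahler subtorus. So $V$ is irreducible.
\end{proof}

Choose $\ell,\ell'$ as in Subsection \ref{sub:setup}. We equip $T_0$ with an induced complex structure whose symplectic class $\sigma$ is orthogonal to $\ell$. The real and imaginary parts of $\sigma$ span $P\cap\ell^\perp$. Write $\sigma=\sigma_0+t\ell$ with $\sigma_0\in\Lambda_{0,\C}$.

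The plane $P\cap\ell^\perp$ lies on no proper $\Q$-subvariety of $\operatorname{Gr}(2,\ell^\perp)$. The same is then true of its projection in $\operatorname{Gr}(2,\Lambda_0)$, so $\sigma_0$ satisfies \eqref{eq:generic}. Choose $\kappa\in\Lambda_{0,\R}$ with $2q(\kappa,\sigma_0)=t$. Then $\exp(\ell\kappa)\in\Spin(\Lambda_\R)$ takes $\sigma_0$ to $\sigma$. We cannot take $\kappa$ rational, because $\sigma$ lies in no rational hyperplane of $\ell^\perp$. In other words,
\begin{equation}\label{eq:irrational}
\kappa^{0,2}\ \text{is not the $(0,2)$-part of a rational class in }\Lambda_0 .
\end{equation}

Replacing $T_0$ by a finite covering, we may assume that $T_0=A\times A'$ as real tori, with $H^1(A,\Q)=V^+$ and $H^1(A',\Q)=V^-$. Give $A$ and $A'$ the complex structures defined by $h_2$. The complex structure of $T_0$ is obtained from the product structure by applying $\exp(\ell\kappa)$, which acts trivially on $V^+$ and on $V/V^+$. So $T_0\to A$ is holomorphic, with fibers $A'$.

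Put $B=\Pic^0A'$ and $X=A\times B$. We define $\Phi$ using an integral basis of $H^1(A')$, and identify $H^1(B,\Q)$ with $(V^-)^*$ so that $\wp$ is the class of the Poincar\'e bundle on $A'\times B$.

\begin{proposition}\label{prop:spectral}
Let $N$ be a holomorphic vector bundle of rank $r$ on $T_0$, with $\g$-invariant Chern character. Then there are Lagrangian subvarieties $\Sigma_i\subset X$ and positive integers $n_i$ such that
\[
\Phi(\ch N)=\pm\sum n_i[\Sigma_i],\qquad r=\sum n_i\deg(\Sigma_i\to A).
\]
\end{proposition}

\begin{proof}
{\bf Step 1: the twisted transform.} Equip the Poincar\'e bundle with its unitary connection of constant curvature $-2\pi\sqrt{-1}\,\wp$. Let $\mathcal P$ be its pullback to $T_0\times B$, as a smooth line bundle. It is holomorphic along the fibers of the holomorphic projection $\varpi\colon T_0\times B\to X$.

Applying $\exp(\ell\kappa)$ to the factors $v_i$ of $\wp$, we see that $\wp-\hat\kappa$ has type $(1,1)$ on $T_0\times B$. Therefore $\wp^{0,2}=\varpi^*\zeta$, where $\zeta=\hat\kappa^{0,2}$.

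Cover $X$ by small convex open sets $U_\alpha$. Write $\zeta=\bar\partial a_\alpha$ on $U_\alpha$, and $a_\alpha-a_\beta=\bar\partial f_{\alpha\beta}$ on the intersections. Adding $2\pi\sqrt{-1}\,a_\alpha$ to the $(0,1)$-part of the connection defines a holomorphic line bundle $\mathcal P_\alpha$ on $\varpi^{-1}U_\alpha$. The functions $\exp(2\pi\sqrt{-1}f_{\alpha\beta})$ give isomorphisms between these bundles. Hence the coherent sheaves $R^j\varpi_*(N\otimes\mathcal P_\alpha)$ glue to a sheaf $\mathcal H^j$ on $X$, twisted by the class
\[
\tau=\exp(\pm2\pi\sqrt{-1}\,\zeta)\in H^2(X,\mathcal O_X^*).
\]
Let $\mathcal S\subset X$ be the union of the supports of the $\mathcal H^j$.

{\bf Step 2: the support is isotropic.} Let $g\colon Y\to X$ be a projective resolution of an irreducible component of $\mathcal S$. For some $j$, the twisted sheaf $g^*\mathcal H^j$ has rank $k>0$. Its determinant is a line bundle twisted by $g^*\tau^k$, so $g^*\tau^k=1$. By the exponential sequence, $g^*\zeta$ is the $(0,2)$-part of a rational class on $Y$.

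Suppose that the morphism $\Lambda_0\to H^2(Y,\Q)$, $x\mapsto g^*\hat x$, is non-zero. Then it is injective, and it has a left inverse as a morphism of polarizable Hodge structures. Applying this inverse to the rational class just found contradicts \eqref{eq:irrational}. So $g^*\hat\sigma_0=0$. It follows that $\dim\mathcal S\leq m$, and that the $m$-dimensional components $\Sigma_i$ of $\mathcal S$ are Lagrangian.

{\bf Step 3: the class of the support.} Locally, $R\varpi_*(N\otimes\mathcal P_\alpha)$ is represented by a complex of vector bundles in degrees $0,\dots,m$. It is exact outside a set of codimension at least $m$. By the acyclicity lemma \cite{PS}, $\mathcal H^j=0$ for $j\neq m$. Let $n_i>0$ be the generic length of $\mathcal H^m$ along $\Sigma_i$.

The fiberwise Dolbeault complexes of $N\otimes\mathcal P$ form a smooth family of elliptic complexes over all of $X$. By the index theorem for families \cite{AS}, its index has Chern character $\pm\Phi(\ch N)$. The family is exact outside $\mathcal S$, so its index has a natural lift to $K(X,X\setminus\mathcal S)$. The degree $2m$ part of the Chern character of this lift lies in
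\[
H^{2m}(X,X\setminus\mathcal S;\Q)=\bigoplus\Q[\Sigma_i].
\]
The coefficient of $[\Sigma_i]$ can be computed near a general point of $\Sigma_i$. There the family is quasi-isomorphic to the holomorphic complex above, and the coefficient is the alternating sum of the lengths of its cohomology sheaves \cite{AH}, namely $(-1)^mn_i$.

Since $h_1$ kills $\ch N$, the class $\Phi(\ch N)$ has pure degree $2m$. This proves the first formula. The second follows by integrating over a fiber $\{a\}\times B$, because $\int_{A'\times B}e^\wp=\pm1$.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Subsection \ref{sub:spectral} to $T_0\subset T$. Lemma \ref{lem:clifford} gives the assertion about $\dim T_0$.

Let $N$ be the pullback to $T_0$ of the normal bundle $\phi^*TM/TT$. It has rank $r=\dim M-\dim T$, and $\ch_jN=\phi^*\ch_j(M)$ for $j>0$. These classes have type $(j,j)$ for every induced complex structure, so they are killed by $\so(P)\subset\g_\R$. The annihilator of a rational class is a rational subspace of $\g$, and by genericity $\so(P)$ lies in no proper rational subspace. Hence $\ch N$ is $\g$-invariant, and Proposition \ref{prop:spectral} applies.

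By Theorem \ref{thm:degree}, it suffices to show that one of the subvarieties $\Sigma_i$ is non-linear. Suppose that all of them are linear. Since $A$ is simple, each $\Sigma_i$ is of one of two kinds.
\begin{itemize}
\item It is a translate of $B$. Then $\Phi^{-1}[\Sigma_i]$ has degree $4m>4$.
\item It is a translate of an abelian subvariety mapping isogenously onto $A$. Then $[\Sigma_i]$ is proportional to $\bigwedge_j(w_j-a_j)$ for some $a_j\in V^+$. So $\Phi^{-1}[\Sigma_i]$ is a non-zero multiple of $e^{\beta_i}$, where $\beta_i=-\sum a_j\wedge v_j$. By Lemma \ref{lem:invariant}, the 2-form $\beta_i$ is $\g$-invariant.
\end{itemize}
Thus $\ch_2N$ is a linear combination of squares of $\g$-invariant 2-forms.

Choose a negative 3-plane $P'\subset\Lambda_\R$ orthogonal to $P$. Then $\so(P\oplus P')\cong\mathfrak{sl}(4,\R)$, and $\Cl^0(P\oplus P')$ is a product of two copies of $\operatorname{Mat}(4,\R)$. So $H_1(T_0,\R)$ contains an irreducible 4-dimensional $\mathfrak{sl}(4,\R)$-submodule $D$. It is stable under $\so(P)$, hence it is a quaternionic line.

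There are no non-zero $\mathfrak{sl}(4,\R)$-invariant 2-forms on $D$. So all $\beta_i$ vanish on $D$, and therefore so does $\ch_2N=\phi^*\ch_2(M)$. This contradicts Proposition \ref{prop:curvature}.
\end{proof}

\section{Further remarks and open questions}

The statement one would most like to have is that absolutely trianalytic tori do not exist at all. We have not proved this. Corollary \ref{cor:main} says nothing when $b_2(M)\leq8$, and for $9\leq b_2(M)\leq22$ it leaves open the manifolds of sufficiently large dimension.

\begin{question}
Can a hyperk\"ahler manifold of maximal holonomy contain an absolutely trianalytic torus? More generally, for which $b$ can a generic hyperk\"ahler structure of rank $b$ admit a trianalytic torus?
\end{question}

The proof of Theorem \ref{thm:main} shows that such a torus, for $b\geq9$, produces a non-linear Lagrangian subvariety in one of the abelian varieties $X$ of Subsection \ref{sub:setup}. A negative answer to the next question, for a given $b$, would therefore exclude these tori in all dimensions.

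\begin{question}
Does $X$ contain a non-linear Lagrangian subvariety? If it does, how far is its smallest possible degree over $A$ from $C(b,s)$?
\end{question}

Non-linear Lagrangian surfaces in abelian fourfolds were constructed by Bogomolov and Tschinkel \cite{BT} and by Schoen \cite{Sch}. A related existence problem in higher dimension is posed in \cite[Problem 5.1]{AC}.

\end{document}
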